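\documentclass[reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathrm I}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LOCC}{\mathrm{LOCC}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\PPT}{\mathrm{PPT}}
\newcommand{\ALL}{\mathrm{ALL}}

\begin{document}

\title{On the gap between separable and LOCC measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that separable measurements can outperform local operations and classical communication (LOCC) by an unbounded factor. We construct orthonormal product bases of $\C^n\otimes\C^k$ whose elements are identified by LOCC with probability $O(\log k/k)$, and we prove that this order is optimal. From a moment formula for block-modified Wishart matrices we derive a reduction-type inequality, which converts such bases into pairs of states. These pairs are perfectly distinguished by a separable measurement, while every LOCC protocol has bias $O(\sqrt{\log k/k})$. Finally, we show that the ratio of the two biases never exceeds $2\sqrt{3k}$, so that the largest possible gap is $k^{1/2-o(1)}$.
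\end{abstract}

\maketitle

\section{Introduction}

Two distant parties who share a quantum state can examine it by local operations and classical communication (LOCC). The number of rounds of such a protocol is unbounded, which makes its power hard to estimate. One therefore usually replaces LOCC by a larger class with a simpler description: the \emph{separable} measurements (SEP), whose operators are sums of tensor products of positive matrices, or the measurements with \emph{positive partial transpose} (PPT). This is the standard route to bounds in quantum data hiding \cite{dlt,mww,abl}.

Bennett et al.\ \cite{bdf} discovered that separable measurements are strictly stronger than LOCC. Their nine ``domino'' states form an orthonormal product basis of $\C^3\otimes\C^3$ which cannot be measured by LOCC, a phenomenon known as \emph{nonlocality without entanglement}. The proof was revisited by Kleinmann et al.\ \cite{kkb} and by Childs et al.\ \cite{clmo}, who bounded the error probability for the domino states from below by about $2\cdot10^{-8}$. Larger constant gaps are known for other tasks, such as the entanglement transformations of Chitambar et al.\ \cite{ccl}.

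In this paper, we are interested in how large the gap can be. The problem has been posed in two forms. Childs et al.\ \cite{clmo} asked whether there are sets of orthogonal product states for which the LOCC error probability tends to one. The second form concerns the \emph{distinguishability norms} of Matthews et al.\ \cite{mww},
$$\|\Delta\|_{\LOCC}\le\|\Delta\|_{\SEP}\le\|\Delta\|_{\PPT}\le\|\Delta\|_1,$$
which, for $\Delta=\rho_+-\rho_-$, measure how well each class tells $\rho_+$ from $\rho_-$. The ratio of the last two norms is unbounded \cite{dlt}. Aubrun and Lancien \cite{ala} proved that the same is true for PPT and SEP, and also for LOCC and one-way LOCC. For two independent random states, they found that the LOCC and SEP norms have the same order. Their work leaves open whether $\|\cdot\|_{\SEP}\le C\|\cdot\|_{\LOCC}$ holds with a universal constant, and we are not aware of any earlier example in which this ratio grows with the dimension. The relaxations mentioned above cannot produce one, since they bound both norms at once.

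One moment computation in our proof follows the work of Jivulescu, Lupa and Nechita \cite{jln} on the reduction criterion. They computed, by Wick calculus, the moments of a Wishart matrix whose blocks have been modified, and they showed that $W_{AB}\le W_A\otimes\I$ holds with high probability when the second tensor factor is large. We use an inequality of the same shape, $\pm R\le Z\otimes\I$, for a block-modified Wishart matrix $R$. It says that the value of $R$ on a measurement operator is controlled by a partial trace of that operator. Hence the register which carries the random matrices can be traced out of an entire LOCC protocol, however long. This reduces the second form of the problem to the first, which we then solve by an explicit construction and a martingale argument.

Our results can be summarized as follows (see Theorems \ref{thm:basis}, \ref{thm:pair}, \ref{thm:poly}, \ref{thm:lower-guess} and \ref{thm:lower-norm} for the full statements).

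\begin{theoremx}
There is a universal constant $C$ such that the following hold for all $k\ge2$.
\begin{enumerate}
\item For some $n$, there is an orthonormal family of product vectors in $\C^n\otimes\C^k$ whose elements no LOCC protocol identifies with average probability larger than $C\log k/k$. When $k$ is a power of two, the family is a basis. Conversely, every orthonormal family of product vectors can be identified by LOCC with probability at least $\log k/(2k)$.
\item For some $n$, there are two separable states $\rho_\pm$ on $\C^n\otimes\C^k$ with
$$\|\rho_+-\rho_-\|_{\SEP}=2,\qquad \|\rho_+-\rho_-\|_{\LOCC}\le C\sqrt{\frac{\log k}{k}}.$$
Conversely, $\|\Delta\|_{\SEP}\le2\sqrt{3k}\,\|\Delta\|_{\LOCC}$ for all $n$ and all Hermitian $\Delta$.
\item If the separable measurement in \textup{(2)} is allowed a fixed small error, then $n$ can be taken polynomial in $k$. In particular, on $\C^d\otimes\C^d$ the largest ratio of the two norms grows as a power of $d$.
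\end{enumerate}
\end{theoremx}

The paper is organized as follows. Section \ref{sec:measurements} fixes the definitions. In Section \ref{sec:moments} we compute the moments of our block-modified Wishart matrix, and in Section \ref{sec:reduction} we deduce the reduction inequality. Section \ref{sec:two-states} uses it to pass from ensembles to pairs of states. In Section \ref{sec:incidence} we bound the LOCC success probability for a general class of product ensembles, two instances of which are studied in Sections \ref{sec:hadamard} and \ref{sec:poly}. Section \ref{sec:protocols} contains the converse bounds, and Section \ref{sec:compare} compares the different classes of measurements.

\section{Separable and LOCC measurements}
\label{sec:measurements}

Alice holds the first factor of $\C^n\otimes\C^k$ and Bob holds the second. We write $[p]=\{1,\dots,p\}$, $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $M^\Gamma$ for the partial transpose on the second factor. Logarithms are natural.

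A \emph{measurement} is a finite family $(M_t)$ of positive semidefinite matrices with sum $\I$. It is \emph{separable} if each $M_t$ is a sum of matrices $A\otimes B$ with $A,B\ge0$, and it is \emph{PPT} if each $M_t^\Gamma\ge0$.

\begin{definition}\label{def:tree}\rm
A \emph{protocol} is a finite rooted tree whose nodes $t$ carry nonzero positive semidefinite matrices $A_t\in M_n(\C)$ and $B_t\in M_k(\C)$. The root carries $(\I_n,\I_k)$. Each internal node $t$ belongs to one of the parties, and its children $t'$ satisfy
\begin{align*}
\textstyle\sum_{t'}A_{t'}&=A_t\ \text{ and }\ B_{t'}=B_t&&\text{if $t$ belongs to Alice},\\
\textstyle\sum_{t'}B_{t'}&=B_t\ \text{ and }\ A_{t'}=A_t&&\text{if $t$ belongs to Bob}.
\end{align*}
The measurement of the protocol is $(A_t\otimes B_t)$, where $t$ runs over the leaves.
\end{definition}

Up to merging outcomes, these are exactly the LOCC measurements with finitely many rounds and messages. A node is a partial transcript, and $A_t\otimes B_t$ gives the probability of producing it. Protocols with infinitely many rounds are limits of finite ones \cite{clmow}, so they do not change the suprema below.

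An \emph{ensemble} is a family $\mathcal E=(\rho_\lambda)_{\lambda\in[L]}$ of positive semidefinite matrices of total trace one; the prior probabilities are absorbed in the $\rho_\lambda$. For a class $\mathsf M$ of measurements and a Hermitian matrix $\Delta$, put
$$p_{\mathsf M}(\mathcal E)=\sup_{(M_t)\in\mathsf M}\sum_t\max_\lambda\Tr(M_t\rho_\lambda),\qquad
\|\Delta\|_{\mathsf M}=\sup_{(M_t)\in\mathsf M}\sum_t|\Tr(M_t\Delta)|.$$
The first quantity is the best probability of identifying $\lambda$. Two equally likely states $\rho_\pm$ are identified with best probability $\frac12+\frac14\|\rho_+-\rho_-\|_{\mathsf M}$, and we call $\frac12\|\rho_+-\rho_-\|_{\mathsf M}$ the \emph{bias}. A family of unit vectors is regarded as an ensemble of pure states with the uniform prior.

None of these quantities changes if the local spaces are embedded into larger ones. Indeed, a measurement on the larger spaces can be compressed to the smaller ones. In the other direction, each party can begin by testing whether its system lies in the smaller space.

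\section{Moment formula}
\label{sec:moments}

Let $N$ be even and $s=N/2$. Let $G_1,\dots,G_L$ be independent $N\times s$ matrices with i.i.d.\ standard complex Gaussian entries, and let $W_\lambda=G_\lambda G_\lambda^*$ be the corresponding Wishart matrices. Given Hermitian matrices $Y_1,\dots,Y_L\in M_n(\C)$, we consider
\begin{equation}\label{eq:def-R}
R=\sum_{\lambda=1}^LY_\lambda\otimes(W_\lambda-s\I_N).
\end{equation}
Up to centering, $R$ is obtained by applying a linear map to the blocks of a single Wishart matrix of size $LN$, whose diagonal blocks are the $W_\lambda$.

For $\alpha\in\mathcal S_p$, let $\#\alpha$ be its number of cycles and let $V_\alpha$ be the operator permuting the factors of $(\C^N)^{\otimes p}$, so that $\Tr V_\alpha=N^{\#\alpha}$. Let $\gamma$ be the full cycle for which $\Tr(M_1\cdots M_p)=\Tr[V_{\gamma^{-1}}(M_1\otimes\cdots\otimes M_p)]$. For a map $\lambda:[p]\to[L]$, the Wick formula reads (see \cite{cne})
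\begin{equation}\label{eq:wick}
\E\big[W_{\lambda(1)}\otimes\cdots\otimes W_{\lambda(p)}\big]=\sum_{\alpha\in\mathcal S_p,\ \lambda\circ\alpha=\lambda}s^{\#\alpha}V_\alpha .
\end{equation}

\begin{theorem}\label{thm:moments}
Let $\mathcal D_p\subset\mathcal S_p$ be the set of permutations without fixed points. Then
\begin{equation}\label{eq:moments}
\E\Tr(R^p)=\sum_{\alpha\in\mathcal D_p}s^{\#\alpha}N^{\#(\gamma^{-1}\alpha)}\sum_{\lambda\circ\alpha=\lambda}\Tr\big(Y_{\lambda(1)}\cdots Y_{\lambda(p)}\big).
\end{equation}
In particular, if $\sum_\lambda Y_\lambda^2\le\I_n$, then $\E\Tr(R^p)\le n\,\E\Tr(W_1^p)$.
\end{theorem}
\begin{proof}
Fix $\lambda:[p]\to[L]$ and expand $\bigotimes_i(W_{\lambda(i)}-s\I_N)$ according to the set $F\subset[p]$ of positions where $-s\I_N$ is chosen. By \eqref{eq:wick}, the term indexed by $F$ has expectation $(-1)^{|F|}\sum s^{\#\alpha}V_\alpha$, the sum being over those $\alpha$ which satisfy $\lambda\circ\alpha=\lambda$ and fix $F$ pointwise. Summing over $F$ cancels every $\alpha$ with a fixed point. Hence
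$$\E\Tr\prod_{i=1}^p(W_{\lambda(i)}-s\I_N)=\sum_{\alpha\in\mathcal D_p,\ \lambda\circ\alpha=\lambda}s^{\#\alpha}N^{\#(\gamma^{-1}\alpha)},$$
which gives \eqref{eq:moments}.

If $\sum Y_\lambda^2\le\I_n$, the inner sum in \eqref{eq:moments} has modulus at most $n$, by Lemma \ref{lem:contraction}. Its coefficients are positive, and their sum over all of $\mathcal S_p$ is $\E\Tr(W_1^p)$.
\end{proof}

\begin{remark}
For fixed $p$ and $N\to\infty$, the non-crossing permutations dominate in \eqref{eq:moments}. For $n=1$ one recovers a centered compound free Poisson law, of the kind found in \cite{jln}. We shall need a bound which holds for all $(Y_\lambda)$ at once, so we keep every permutation and let $p$ grow with $N$.
\end{remark}

\section{A uniform reduction inequality}
\label{sec:reduction}

Let $P_\lambda$ be the orthogonal projection onto the range of $W_\lambda$, which almost surely has rank $N/2$. Then $U_\lambda=2P_\lambda-\I_N$ is a traceless Hermitian unitary.

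\begin{theorem}\label{thm:reduction}
There is a universal constant $K$ with the following property. If $N\ge Ln^2$, then with probability at least $1-2^{-N}$, for all Hermitian $Y_1,\dots,Y_L\in M_n(\C)$ and all positive definite $Z\in M_n(\C)$,
\begin{equation}\label{eq:reduction}
\pm\sum_\lambda Y_\lambda\otimes U_\lambda\le K\Big(Z+\sum_\lambda Y_\lambda Z^{-1}Y_\lambda\Big)\otimes\I_N .
\end{equation}
\end{theorem}
\begin{proof}
By unitary invariance, $\E[W_\lambda\,|\,P_\lambda]$ is a multiple of $P_\lambda$, and its trace is the constant $Ns$. Thus it equals $NP_\lambda$, and
$$\E[R\,|\,P_1,\dots,P_L]=s\sum_\lambda Y_\lambda\otimes U_\lambda .$$
Suppose that $\sum Y_\lambda^2\le\I_n$. We apply Jensen's inequality, then Theorem \ref{thm:moments} with the even exponent $p=N$, and then \eqref{eq:gauss-norm}:
$$\E\Big\|\sum_\lambda Y_\lambda\otimes U_\lambda\Big\|^N\le\frac{\E\Tr(R^N)}{s^N}\le\frac{nN(C_1N)^N}{s^N}\le(8C_1)^N .$$
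In the last step we used $nN\le4^N$. By Markov's inequality, the norm exceeds $80C_1$ with probability at most $10^{-N}$.

The Hermitian $L$-tuples form a real vector space of dimension $Ln^2\le N$, on which $\|\sum Y_\lambda^2\|^{1/2}$ is a norm. Its unit ball has a $\frac12$-net with at most $5^N$ points. Hence, with probability at least $1-2^{-N}$ and with $K=160C_1$,
\begin{equation}\label{eq:norm-bound}
\Big\|\sum_\lambda Y_\lambda\otimes U_\lambda\Big\|\le K\Big\|\sum_\lambda Y_\lambda^2\Big\|^{1/2}\quad\text{for all Hermitian }Y_1,\dots,Y_L .
\end{equation}

Now take any $(Y_\lambda)$ and $Z$, and put $Q=Z+\sum Y_\lambda Z^{-1}Y_\lambda$. Since $Q^{-1}\le Z^{-1}$, we have $\sum Y_\lambda Q^{-1}Y_\lambda\le Q$. This means that the matrices $Y'_\lambda=Q^{-1/2}Y_\lambda Q^{-1/2}$ satisfy $\sum(Y'_\lambda)^2\le\I_n$. Apply \eqref{eq:norm-bound} to them and conjugate by $Q^{1/2}\otimes\I_N$.
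\end{proof}

\begin{remark}
Estimates of the type \eqref{eq:norm-bound} for Gaussian matrices go back to Haagerup and Thorbj{\o}rnsen \cite{hth}; see Pisier \cite{pis} for their uniformity in the coefficients. Our contribution here is their use in the next section.
\end{remark}

\section{From ensembles to pairs of states}
\label{sec:two-states}

We now give Alice an extra register, in which one bit is stored in a way that depends on the label $\lambda$. As in the locking of classical correlations \cite{dhl}, the bit can be read only by someone who knows the label.

\begin{theorem}\label{thm:lock}
Let $\mathcal E=(\rho_\lambda)_{\lambda\in[L]}$ be an ensemble on $\C^n\otimes\C^k$. Let $N=2Ln^2$, and fix traceless Hermitian unitaries $U_\lambda\in M_N(\C)$ satisfying \eqref{eq:reduction}. Consider the states
$$\rho_\pm=\sum_\lambda\rho_\lambda\otimes\frac{\I_N\pm U_\lambda}{N},$$
where the factor $\C^N$ belongs to Alice. Then
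$$\tfrac12\|\rho_+-\rho_-\|_{\SEP}\ge2p_{\SEP}(\mathcal E)-1,\qquad
\tfrac12\|\rho_+-\rho_-\|_{\LOCC}\le2K\sqrt{p_{\LOCC}(\mathcal E)} .$$
\end{theorem}
\begin{proof}
Let $(M_t)$ be a separable measurement for $\mathcal E$, with guesses $\lambda_t$. The measurement $\big(M_t\otimes\frac12(\I_N\pm U_{\lambda_t})\big)$ is separable, and it returns the correct sign whenever the guess is correct. This proves the first inequality.

For the second, consider a protocol $(A_t,B_t)$ on the enlarged system, and let $\tilde A_t\in M_n(\C)$ be the partial trace of $A_t$ over $\C^N$, divided by $N$. Then $(\tilde A_t,B_t)$ is a protocol on $\C^n\otimes\C^k$. For a leaf $t$, put
$$Y_{t,\lambda}=[\mathrm{id}\otimes\Tr]\big((\I_n\otimes B_t)\rho_\lambda\big)\ge0,\qquad
F_{t,\lambda}=\tilde A_t^{1/2}Y_{t,\lambda}\tilde A_t^{1/2},\qquad
S_t=\Big(\sum_\lambda F_{t,\lambda}^2\Big)^{1/2}.$$
We drop the index $t$ for the moment. By \eqref{eq:reduction}, for every $Z>0$ and every $D\ge\tilde A$, the contribution of the leaf to the bias is
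$$\frac1N\Big|\Tr\Big(A\sum_\lambda Y_\lambda\otimes U_\lambda\Big)\Big|\le K\Tr\Big[D\Big(Z+\sum_\lambda Y_\lambda Z^{-1}Y_\lambda\Big)\Big].$$
Choose $D=\tilde A+\varepsilon\I_n$ and $Z=D^{-1/2}S_\varepsilon D^{-1/2}$, where
$$S_\varepsilon=\Big(\varepsilon\I_n+\sum_\lambda(D^{1/2}Y_\lambda D^{1/2})^2\Big)^{1/2}.$$
The trace on the right becomes $\Tr S_\varepsilon+\Tr[S_\varepsilon^{-1}(S_\varepsilon^2-\varepsilon\I_n)]\le2\Tr S_\varepsilon$. Letting $\varepsilon\to0$, we find that the bias of the protocol is at most $2K\sum_t\Tr S_t$.

We compare this sum with a success probability, following the proof of the Holevo--Curlander bound (see Tyson \cite{tys}). With inverses taken on the support, the matrices $M_\lambda=S^{-1}F_\lambda^2S^{-1}$ satisfy $\sum M_\lambda\le\I_n$. Moreover,
$$\Tr S=\sum_\lambda\Tr\big(F_\lambda^{1/2}\cdot F_\lambda^{1/2}S^{-1}F_\lambda\big)
\le\sum_\lambda(\Tr F_\lambda)^{1/2}\big(\Tr(M_\lambda F_\lambda)\big)^{1/2}.$$
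Summing over the leaves and using the Cauchy--Schwarz inequality again,
$$\Big(\sum_t\Tr S_t\Big)^2\le\sum_{t,\lambda}\Tr F_{t,\lambda}\cdot\sum_{t,\lambda}\Tr\big[(\tilde A_t^{1/2}M_{t,\lambda}\tilde A_t^{1/2}\otimes B_t)\rho_\lambda\big].$$
The first factor is $1$. The second is at most $p_{\LOCC}(\mathcal E)$: it is achieved by the protocol $(\tilde A_t,B_t)$ followed by one more measurement of Alice.
\end{proof}

\section{Incidence systems}
\label{sec:incidence}

It remains to find product ensembles for which $p_{\LOCC}$ is small. Ours are built from tiles, like the domino states \cite{bdf}.

\begin{definition}\label{def:system}\rm
An \emph{incidence system of degree $m$} in $\C^k$ consists of a finite set $X$, a finite set $\mathcal L$ of labels and, for each $\ell\in\mathcal L$, a nonempty set $X_\ell\subset X$ and a unit vector $y_\ell\in\C^k$. We write $\ell\sim x$ when $x\in X_\ell$, and we require that every $x\in X$ has exactly $m$ labels. For $\Lambda\ge1$, we put
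$$\eta(\Lambda)=\max_{\ell\in\mathcal L}\ \sup_{\|z\|=1}\ \frac1{|X_\ell|}\sum_{x\in X_\ell}\ \sum_{\ell'\sim x,\ \ell'\ne\ell}\big(k|\langle z,y_{\ell'}\rangle|^2-\Lambda\big)_+ .$$
\end{definition}

For each label, let $(f_{\ell,\omega})_\omega$ be a Fourier basis of $\C^{X_\ell}\subset\C^X$, that is, an orthonormal basis all of whose entries on $X_\ell$ have modulus $|X_\ell|^{-1/2}$. The \emph{ensemble of the system} consists of the $m|X|$ product vectors $f_{\ell,\omega}\otimes y_\ell\in\C^X\otimes\C^k$. They satisfy
\begin{equation}\label{eq:frame}
\sum_{\ell,\omega}f_{\ell,\omega}f_{\ell,\omega}^*\otimes y_\ell y_\ell^*=\sum_{x\in X}e_xe_x^*\otimes\sum_{\ell\sim x}y_\ell y_\ell^* .
\end{equation}

The difficulty for the two parties is the following. Bob cannot single out his vector until Alice tells him about the labels of $x$. She does not know which of the $m$ labels is his, and whatever she reveals about the others damages the superposition which encodes $\omega$. The next theorem shows that they cannot do much better than to bet on one label.

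\begin{theorem}\label{thm:incidence}
The ensemble $\mathcal E$ of an incidence system of degree $m$ satisfies, for all $\Lambda\ge1$,
$$p_{\LOCC}(\mathcal E)\le\frac{7\Lambda}{m}+2\eta(\Lambda).$$
\end{theorem}
\begin{proof}
Fix a protocol and a guess $(\ell_t,\omega_t)$ at each leaf, and let $p$ be the success probability. Write $\eta=\eta(\Lambda)$. For every node $t$, put
\begin{gather*}
a_t(x)=\langle e_x,A_te_x\rangle,\qquad \beta_t=\frac{\Tr B_t}{k},\qquad b_t(\ell)=\langle y_\ell,B_ty_\ell\rangle,\\
u_t(\ell)=\frac1{|X_\ell|}\Big(\sum_{x\in X_\ell}\sqrt{a_t(x)}\Big)^2,\qquad h_t(\ell)=\big(b_t(\ell)-\Lambda\beta_t\big)_+ .
\end{gather*}

\smallskip\noindent\emph{Step 1: passing to the internal nodes.}
Since $A_t\ge0$, we have
$$\langle f_{\ell,\omega},A_tf_{\ell,\omega}\rangle\le u_t(\ell)\le\sum_{x\in X}a_t(x).$$
Also $b_t\le\Lambda\beta_t+h_t$, and the sum of $a_t(x)\beta_t$ over the leaves is $1$ for each $x$. Therefore
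\begin{equation}\label{eq:step1}
p\le\frac1{m|X|}\sum_{t\text{ leaf}}u_t(\ell_t)b_t(\ell_t)\le\frac\Lambda m+\frac1{m|X|}\sum_\ell\sum_{t\text{ leaf}}u_t(\ell)h_t(\ell).
\end{equation}
For a node $t$ of Bob with children $t'$, define
$$d_t(\ell)=\frac1{\beta_t}\Big(\sum_{t'}h_{t'}(\ell)-h_t(\ell)\Big)\ge0 ,$$
and put $d_t(\ell)=0$ at all other nodes. At a node of Bob, $u$ does not change. At a node of Alice, $h$ does not change, and $\sum_{t'}u_{t'}(\ell)\le u_t(\ell)$ because
$$\sum_{t'}\sqrt{a_{t'}(x)a_{t'}(x')}\le\sqrt{a_t(x)a_t(x')}.$$
In both cases $\sum_{t'}u_{t'}h_{t'}\le u_th_t+u_t\beta_td_t$. Since $\Lambda\ge1$, $h$ vanishes at the root. Summing over the tree, we get
\begin{equation}\label{eq:step2}
\sum_{t\text{ leaf}}u_t(\ell)h_t(\ell)\le\sum_tu_t(\ell)\beta_td_t(\ell).
\end{equation}

\smallskip\noindent\emph{Step 2: a random path.}
Choose $x\in X$ uniformly and run the protocol on $e_xe_x^*\otimes\I_k/k$. Let $T$ be the leaf reached, and write $r\preceq t$ if $r$ is on the path from the root to $t$, endpoints included. Given $x$, the node $t$ is visited with probability $a_t(x)\beta_t$. Thus, for any function $g$,
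\begin{equation}\label{eq:path}
\frac1{|X|}\sum_{x,t}a_t(x)\beta_t\,g(x,t)=\E\sum_{t\preceq T}g(x,t).
\end{equation}
At a node $t$ of Bob, the child $t'$ is chosen with probability $\beta_{t'}/\beta_t$, whatever $x$ is. Hence, given $x$, the ratio $b_t(\ell)/\beta_t$ is a martingale along the path, and $h_t(\ell)/\beta_t$ has expected increments $d_t(\ell)$. We draw two consequences. First, conditionally on $x$ and on the path visiting a node $r$,
\begin{equation}\label{eq:future}
\E\Big[\sum_{r\preceq t\preceq T}d_t(\ell)\,\Big|\,x,r\Big]=\E\Big[\frac{h_T(\ell)}{\beta_T}\,\Big|\,x,r\Big]-\frac{h_r(\ell)}{\beta_r}\le\frac{b_r(\ell)-h_r(\ell)}{\beta_r}\le\Lambda .
\end{equation}
Second, the accumulated sums $J_t(\ell)=\sum_{r\preceq t}d_r(\ell)$ satisfy
\begin{equation}\label{eq:total}
\E[J_T(\ell)\,|\,x]=\E[h_T(\ell)/\beta_T\,|\,x].
\end{equation}

\smallskip\noindent\emph{Step 3: crowded points.}
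We say that $x'\in X_\ell$ is \emph{crowded} for $\ell$ at the node $t$ if
$$\sum_{\ell'\sim x',\ \ell'\ne\ell}J_t(\ell')>\Lambda .$$
Let $\mathcal C_t(\ell)\subset X_\ell$ be the set of such points and $\theta_t(\ell)=|\mathcal C_t(\ell)|/|X_\ell|$. These sets increase along every path.

The matrix $B_T/\beta_T$ is a convex combination of matrices $kzz^*$ with $\|z\|=1$. By convexity of the positive part, the average of $\sum_{\ell'\sim x',\,\ell'\ne\ell}h_T(\ell')/\beta_T$ over $x'\in X_\ell$ is therefore at most $\eta$. Markov's inequality on $X_\ell$ and \eqref{eq:total} give, for all $x$ and $\ell$,
\begin{equation}\label{eq:theta}
\E[\theta_T(\ell)\,|\,x]\le\eta/\Lambda .
\end{equation}
Split the sum defining $u_t(\ell)$ into crowded and other points, and apply the Cauchy--Schwarz inequality to each part:
$$u_t(\ell)\le2\sum_{x\in X_\ell}a_t(x)\big(\mathbf 1_{x\notin\mathcal C_t(\ell)}+\theta_t(\ell)\big).$$
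Together with \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:path}, this yields
\begin{equation}\label{eq:step3}
p\le\frac\Lambda m+\frac2m\big(\E\Sigma_1+\E\Sigma_2\big),
\end{equation}
where
$$\Sigma_1=\sum_{t\preceq T}\sum_{\ell\sim x}d_t(\ell)\mathbf 1_{x\notin\mathcal C_t(\ell)},\qquad
\Sigma_2=\sum_{t\preceq T}\sum_{\ell\sim x}d_t(\ell)\theta_t(\ell).$$

\smallskip\noindent\emph{Step 4: the two sums.}
Let $r$ be the first node of the path with $\sum_{\ell\sim x}J_r(\ell)>2\Lambda$. This is a stopping time. The nodes strictly before $r$, or all the nodes if $r$ does not exist, contribute at most $2\Lambda$ to $\Sigma_1$.

A label $\ell\sim x$ can contribute at or after $r$ only if $x\notin\mathcal C_r(\ell)$. In that case $J_r(\ell)>\Lambda$, so that $x$ is crowded at $r$ for each of its other labels. There is thus at most one such label, and it is determined by $x$ and $r$. By \eqref{eq:future}, its expected contribution is at most $\Lambda$. Hence $\E\Sigma_1\le3\Lambda$.

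For $\Sigma_2$, let $\delta_r(\ell)\ge0$ be the difference between $\theta_r(\ell)$ and its value at the parent of $r$, with $\delta_r(\ell)=\theta_r(\ell)$ at the root. Then
$$\sum_{t\preceq T}d_t(\ell)\theta_t(\ell)=\sum_{r\preceq T}\delta_r(\ell)\sum_{r\preceq t\preceq T}d_t(\ell).$$
By \eqref{eq:future} and \eqref{eq:theta}, the expectation given $x$ is at most $\Lambda\,\E[\theta_T(\ell)\,|\,x]\le\eta$. Since $x$ has $m$ labels, $\E\Sigma_2\le m\eta$. Inserting both bounds in \eqref{eq:step3} finishes the proof.
\end{proof}

\begin{remark}
The idea of examining a protocol at its internal nodes comes from \cite{bdf,kkb,clmo}. There the protocol is stopped at a single threshold of information gain. Here each label has its own Doob decomposition, and Step 4 shows that essentially one label of $x$ can profit from Bob's measurements.
\end{remark}

\section{Product bases from Hadamard matrices}
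\label{sec:hadamard}

In this section $k\ge2$ is a power of two, and $H$ is a fixed Hadamard matrix of order $k$, that is, a matrix of signs with orthogonal columns. Let $X=\{\pm1\}^k\times\mathcal S_k$. To $x=(\epsilon,\pi)$ we associate the Hadamard matrix with columns
$$v_j(x)=\big(\epsilon_iH_{\pi(i),j}\big)_{i\in[k]},\qquad j\in[k].$$
The labels are the pairs $\ell=(j,v)\in[k]\times\{\pm1\}^k$, and
$$X_{(j,v)}=\{x:v_j(x)=v\},\qquad y_{(j,v)}=v/\sqrt k .$$
This is an incidence system of degree $k$. In words, Bob holds a sign vector, and Alice holds a superposition of Hadamard matrices having this vector as a column.

\begin{theorem}\label{thm:basis}
The ensemble $\mathcal E_k$ of this system is an orthonormal product basis of $\C^n\otimes\C^k$, with $n=2^kk!$. In particular $p_{\SEP}(\mathcal E_k)=1$. On the other hand,
$$p_{\LOCC}(\mathcal E_k)\le\frac{42\log k+16}{k}.$$
\end{theorem}
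\begin{proof}
For each $x$, the vectors $y_\ell$ with $\ell\sim x$ form an orthonormal basis of $\C^k$. So the right hand side of \eqref{eq:frame} is the identity, and the $k|X|$ unit vectors of the ensemble form an orthonormal basis.

We estimate $\eta(\Lambda)$. Let $\xi$ be uniform on $\{\pm1\}^k$ and let $z=z'+\mathrm iz''$ be a unit vector, with $z',z''$ real. If $|\langle z,\xi\rangle|^2>\tau$, then $\langle z',\xi\rangle^2>\tau\|z'\|^2$ or $\langle z'',\xi\rangle^2>\tau\|z''\|^2$. By Hoeffding's inequality this has probability at most $4e^{-\tau/2}$, whence
$$\E\big(|\langle z,\xi\rangle|^2-\Lambda\big)_+\le8e^{-\Lambda/2}.$$
Now let $x=(\epsilon,\pi)$ be uniform on $X_{(j,v)}$. Each $\pi$ is compatible with exactly one $\epsilon$, so $\pi$ is uniform. For $j'\ne j$ we have
$$v_{j'}(x)=\big(v_iH_{\pi(i),j}H_{\pi(i),j'}\big)_i ,$$
and the products $H_{ij}H_{ij'}$ take each sign $k/2$ times. Therefore $v_{j'}(x)$ is uniform among the $\binom k{k/2}\ge2^k/(k+1)$ sign vectors orthogonal to $v$. Its law is at most $k+1$ times the law of $\xi$, and we obtain
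$$\eta(\Lambda)\le8(k-1)(k+1)e^{-\Lambda/2}.$$
For $\Lambda=6\log k$ this is at most $8/k$, and Theorem \ref{thm:incidence} applies.
\end{proof}

\begin{theorem}\label{thm:pair}
For some $n$, there is an orthonormal product basis of $\C^n\otimes\C^k$, split into two halves, such that the uniform mixtures $\rho_\pm$ of the two halves satisfy
$$\|\rho_+-\rho_-\|_{\SEP}=2,\qquad\|\rho_+-\rho_-\|_{\LOCC}\le4K\sqrt{\frac{42\log k+16}{k}} .$$
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:lock} to $\mathcal E_k$. The basis is obtained by tensoring each vector $\lambda$ of $\mathcal E_k$ with the elements of an orthonormal eigenbasis of $U_\lambda$. It is split according to the sign of the eigenvalue.
\end{proof}

For arbitrary $k\ge2$, we use the largest power of two not exceeding $k$ and embed Bob's space into $\C^k$. This changes only the constants.

Any measurement can be performed by teleporting Bob's system to Alice, at the cost of $\log_2k$ ebits. For $\mathcal E_k$ this is almost optimal, although the basis contains no entanglement.

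\begin{corollary}\label{cor:ebits}
Suppose that the parties identify the elements of $\mathcal E_k$ with probability at least $1/2$, by LOCC assisted by a pure state of Schmidt rank $\kappa$. Then $\kappa\ge k/(84\log k+32)$.
\end{corollary}
\begin{proof}
We use the following standard domination (compare \cite{vta}). Write the assisting state as $\psi=\sum_{i\le\kappa}c_i\,e_i\otimes e_i$ with $c_i>0$, and let $w=\sum_i\sqrt{c_i}\,\zeta_ie_i$ with independent uniform phases $\zeta_i$. Then
$$\E[ww^*\otimes\bar w\bar w^*]=\psi\psi^*+\sum_{i\ne j}c_ic_j\,e_ie_i^*\otimes e_je_j^*$$
is separable, with trace $(\sum c_i)^2\le\kappa$. So $\psi\psi^*\le\kappa\sigma$ for a separable state $\sigma$. Since $\sigma$ can be prepared by LOCC, the assisted success probability is at most $\kappa\,p_{\LOCC}(\mathcal E_k)$.
\end{proof}

\section{Examples of polynomial dimension}
\label{sec:poly}

In the previous section, Alice's dimension is exponential in $k\log k$. It becomes polynomial if the orthonormal bases on Bob's side are replaced by almost orthogonal families.

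\begin{theorem}\label{thm:poly}
For every $\delta\in(0,1/2)$ there is a constant $C_\delta$ such that, for all large $k$, there exist $n\le512k^{17}$ and separable states $\rho_\pm$ on $\C^n\otimes\C^k$ with
$$\|\rho_+-\rho_-\|_{\SEP}\ge2-4\delta,\qquad\|\rho_+-\rho_-\|_{\LOCC}\le C_\delta\sqrt{\frac{\log k}{k}} .$$
Consequently, for all large $d$, there is a nonzero Hermitian $\Delta$ on $\C^d\otimes\C^d$ with
$$\|\Delta\|_{\SEP}\ge c\,\frac{d^{1/34}}{\sqrt{\log d}}\,\|\Delta\|_{\LOCC},$$
where $c>0$ is universal.
\end{theorem}
\begin{proof}
Let $q\in[k^2,2k^2]$ be a prime and let $m=\lfloor c_\delta k\rfloor$, where $c_\delta\in(0,1)$ is chosen below. Take $X=\mathbb F_q^2$, $\mathcal L=[m]\times\mathbb F_q$ and
$$X_{(j,a)}=\{(x_1,x_2):x_1+jx_2=a\}.$$
Each point has $m$ labels, each set $X_\ell$ has $q$ points, and two distinct sets have at most one point in common. Let the $y_\ell$ be independent and uniform on $\{\pm k^{-1/2}\}^k$. For $S\subset\mathcal L$, let $\Xi_S$ be the sign matrix with columns $\sqrt k\,y_\ell$, $\ell\in S$.

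We apply Proposition \ref{prop:subgaussian} to every nonempty $S$ with $\tau^2=3|S|\log|\mathcal L|$, and to the $q^2$ sets $\{\ell:\ell\sim x\}$ with $\tau^2=3\log q$. The total failure probability is at most $\sum_{i\ge1}2|\mathcal L|^{-2i}+2/q<1$. So we can fix vectors for which, with a universal constant $C_2$,
\begin{align}
\|\Xi_S\|^2&\le2k+C_2|S|\log k&&\text{for all }S\subset\mathcal L,\label{eq:all-S}\\
\Big\|\sum_{\ell\sim x}y_\ell y_\ell^*\Big\|&\le\frac1k\Big(\sqrt k+C_0\big(\sqrt m+\sqrt{3\log q}\big)\Big)^2\le\frac1{1-\delta}&&\text{for all }x\in X.\label{eq:lines}
\end{align}
The last inequality holds if $c_\delta$ is small enough and $k$ is large.

Let $\mathcal E$ be the ensemble of this system. By \eqref{eq:frame} and \eqref{eq:lines}, the matrices $(1-\delta)f_{\ell,\omega}f_{\ell,\omega}^*\otimes y_\ell y_\ell^*$ can be completed to a measurement by one matrix $\sum_xe_xe_x^*\otimes B_x$ with all $B_x\ge0$. This measurement is separable, so $p_{\SEP}(\mathcal E)\ge1-\delta$.

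Put $\Lambda=C_2\log k$. For a unit vector $z$, apply \eqref{eq:all-S} to the set $S$ of labels with $k|\langle z,y_\ell\rangle|^2>\Lambda$:
$$\sum_{\ell\in\mathcal L}\big(k|\langle z,y_\ell\rangle|^2-\Lambda\big)_+\le\|\Xi_S\|^2-\Lambda|S|\le2k .$$
In the definition of $\eta(\Lambda)$, each label $\ell'\ne\ell$ occurs for at most one $x\in X_\ell$. Hence $\eta(\Lambda)\le2k/q\le2/k$, and Theorem \ref{thm:incidence} gives $p_{\LOCC}(\mathcal E)\le7\Lambda/m+4/k$.

We now apply Theorem \ref{thm:lock}. The ensemble has $mq^2$ elements and Alice's space has dimension $q^2$, so her final dimension is $2mq^8\le512k^{17}$. For the last claim, take $\delta=1/4$ and $k=\lfloor(d/512)^{1/17}\rfloor$, and embed both spaces into $\C^d$.
\end{proof}

\section{Optimality of the bounds}
\label{sec:protocols}

We now prove the two converse statements. Both use a single message, from Bob to Alice. The first shows that Theorem \ref{thm:basis} is sharp up to a constant factor, including the logarithm.

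\begin{theorem}\label{thm:lower-guess}
For every orthonormal family $(\varphi_i\otimes y_i)_i$ of product vectors in $\C^n\otimes\C^k$, there is a protocol which identifies each element with probability at least $(1+\log k)/(2k)$.
\end{theorem}
\begin{proof}
We take $\varphi_i$ and $y_i$ of norm one. Let $z$ be a standard complex Gaussian vector in $\C^k$. Since $\E zz^*=\I_k$, the matrices $zz^*$ define a measurement for Bob. The variables $\xi_i=|\langle z,y_i\rangle|^2$ are exponential with mean one, so $\chi_i=\mathbf 1_{\xi_i\ge\log k}$ has mean $1/k$. Bob sends the list $(\chi_i)_i$, which takes finitely many values. Alice forms $S=\sum_i\chi_i\varphi_i\varphi_i^*$ and uses the pretty good measurement \cite{hwo}, with operators $\chi_iS^{-1/2}\varphi_i\varphi_i^*S^{-1/2}$. By Jensen's inequality for the spectral measure of $S$, the element $i$ is identified with probability
$$\E\big[\xi_i\chi_i\langle\varphi_i,S^{-1/2}\varphi_i\rangle^2\big]\ge\E\frac{\xi_i\chi_i}{1+Q_i},\qquad
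Q_i=\sum_{j\ne i}\chi_j|\langle\varphi_i,\varphi_j\rangle|^2 .$$
Only indices with $y_j\perp y_i$ contribute to $Q_i$, so $Q_i$ is independent of $\xi_i$. Taking the partial trace of $\sum_j\varphi_j\varphi_j^*\otimes y_jy_j^*\le\I$ gives $\sum_j\varphi_j\varphi_j^*\le k\I_n$, and thus $\E Q_i\le1$. The probability is therefore at least $\frac12\E[\xi_i\chi_i]=(1+\log k)/(2k)$.
\end{proof}

\begin{theorem}\label{thm:lower-norm}
Every Hermitian matrix $\Delta$ on $\C^n\otimes\C^k$ satisfies
$$\|\Delta\|_{\SEP}\le\|\Delta\|_{\PPT}\le2\sqrt{3k}\,\|\Delta\|_{\LOCC}.$$
\end{theorem}
\begin{proof}
For a PPT measurement, we have $\sum_t|\Tr(M_t\Delta)|=\Tr(M\Delta)$, where $M=\sum_t\pm M_t$ satisfies $\|M\|\le1$ and $\|M^\Gamma\|\le1$. Write $M=\sum M_{ab}\otimes e_ae_b^*$, and similarly for $\Delta$. For each $a$, the matrices $\sum_bM_{ba}^*M_{ba}$ and $\sum_bM_{ba}M_{ba}^*$ are diagonal blocks of $M^2$ and of $(M^\Gamma)^2$, so they have norm at most one. By Proposition \ref{prop:khintchine},
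$$\Tr(M\Delta)=\sum_a\sum_b\Tr(M_{ba}\Delta_{ab})\le\sqrt3\sum_a\E\Big\|\sum_b\epsilon_b\Delta_{ab}\Big\|_1=\sqrt{3k}\ \E\|\Delta[v,w]\|_1 .$$
Here $\Delta[v,w]=\sum\bar v_aw_b\Delta_{ab}$, the vector $w=(\epsilon_b)$ has independent uniform signs, and $v=\sqrt k\,e_a$ for an independent uniform index $a$.

Let $\zeta$ be an independent uniform fourth root of unity and $z=(v+\zeta w)/\sqrt2$. By polarization, $\Delta[v,w]=2\E_\zeta\big[\bar\zeta\,\Delta[z,z]\big]$, so that
$$\E\|\Delta[v,w]\|_1\le2\,\E\|\Delta[z,z]\|_1 .$$
Since $\E zz^*=\I_k$, Bob can measure with the matrices $zz^*$, weighted by their probabilities, and send $z$. Alice then measures in an eigenbasis of $\Delta[z,z]$. This shows that $\E\|\Delta[z,z]\|_1\le\|\Delta\|_{\LOCC}$.
\end{proof}

\section{Comparing classes of measurements}
\label{sec:compare}

For two classes $\mathsf M\supset\mathsf M'$, consider the supremum of $\|\Delta\|_{\mathsf M}/\|\Delta\|_{\mathsf M'}$ over all $n$ and all nonzero Hermitian $\Delta$ on $\C^n\otimes\C^k$. Table \ref{tbl:ratios} lists what is known about it, up to universal constants, with $\ALL$ denoting the class of all measurements. The last line is our main result. Thus, in the worst case and up to a logarithm, one loses as much by passing from separable measurements to LOCC as by passing from PPT measurements to LOCC. For generic states the situation is different, the first of these two losses being bounded \cite{ala}.

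\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
Classes & Lower bound & Upper bound\\ \hline\hline
$\ALL$ / $\PPT$ & $k$ \ \cite{dlt,mww} & $k$ \ \cite{lpw}\\ \hline
$\PPT$ / $\SEP$ & $\sqrt k$ \ \cite{ala} & $\sqrt k$ \ (Theorem \ref{thm:lower-norm})\\ \hline
$\PPT$ / $\LOCC$ & $\sqrt k$ \ \cite{ala} & $\sqrt k$ \ (Theorem \ref{thm:lower-norm})\\ \hline
$\SEP$ / $\LOCC$ & $\sqrt{k/\log k}$ \ (Theorem \ref{thm:pair}) & $\sqrt k$ \ (Theorem \ref{thm:lower-norm})\\ \hline
\end{tabular}
\end{center}
\caption{Largest ratios of distinguishability norms on $\C^n\otimes\C^k$, with $n$ unrestricted.}
\label{tbl:ratios}
\end{table}

Two quantitative points are not settled here. First, a factor $\sqrt{\log k}$ remains in the last line of the table. By Theorem \ref{thm:lower-guess}, it cannot be removed by inserting a better orthonormal product family into the bound of Theorem \ref{thm:lock}. Second, in the balanced case $n=k=d$, we only know that the exponent of the largest ratio lies between $1/34$ and $1/2$. We have not tried to optimize the lower value.

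\appendix

\section{A combinatorial lemma}

The following bound was used in Theorem \ref{thm:moments}. For pairings it is a form of an estimate of Buchholz \cite{buc}.

\begin{lemma}\label{lem:contraction}
Let $Y_1,\dots,Y_L\in M_n(\C)$ be Hermitian with $\sum Y_\lambda^2\le\I_n$, and let $\alpha\in\mathcal S_p$ have no fixed point. Then
$$\Big\|\sum_{\lambda:[p]\to[L],\ \lambda\circ\alpha=\lambda}Y_{\lambda(1)}\cdots Y_{\lambda(p)}\Big\|\le1 .$$
\end{lemma}
\begin{proof}
For $0\le i\le p$, let $\mathcal H_i$ be the tensor product of $\C^n$ with one copy of $\C^L$ for each cycle of $\alpha$ which meets both $\{1,\dots,i\}$ and $\{i+1,\dots,p\}$. Thus $\mathcal H_0=\mathcal H_p=\C^n$. Let $c$ be the cycle containing $i$. Define $Q_i:\mathcal H_i\to\mathcal H_{i-1}$, acting on $\C^n$ and on the copy attached to $c$, by
$$Q_i=\begin{cases}
\sum_\mu Y_\mu\otimes e_\mu&\text{if }i=\max c,\\
\sum_\mu Y_\mu\otimes e_\mu^*&\text{if }i=\min c,\\
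\sum_\mu Y_\mu\otimes e_\mu e_\mu^*&\text{otherwise}.
\end{cases}$$
The cases are exclusive because $c$ has at least two elements. In the first two, $\|Q_i\|^2=\|\sum Y_\mu^2\|\le1$. In the third, $\|Q_i\|=\max_\mu\|Y_\mu\|\le1$. The copy attached to a cycle forces the same index at all its positions, so the sum in the statement equals $Q_1\cdots Q_p$.
\end{proof}

\section{Some norm estimates}

We first recall a standard bound for rectangular random matrices \cite[Theorem 4.6.1]{ver}.

\begin{proposition}\label{prop:subgaussian}
There is a universal constant $C_0$ such that, if $\Xi$ is an $a\times b$ matrix whose entries are i.i.d.\ uniform signs or i.i.d.\ real standard Gaussians, then for all $\tau\ge0$,
$$\mathbb P\Big(\|\Xi\|>\sqrt a+C_0\big(\sqrt b+\tau\big)\Big)\le2e^{-\tau^2}.$$
\end{proposition}

Applying this to the real and imaginary parts of $G_1$ and integrating the tail, we get, with a universal constant $C_1$,
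\begin{equation}\label{eq:gauss-norm}
\E\Tr(W_1^N)\le N\,\E\|G_1\|^{2N}\le N(C_1N)^N .
\end{equation}

The second result is the non-commutative Khintchine inequality of Lust-Piquard and Pisier \cite{lpp}, with the constant of Haagerup and Musat \cite{hmu}.

\begin{proposition}\label{prop:khintchine}
For matrices $x_b\in M_n(\C)$ and independent uniform signs $\epsilon_b$,
$$\inf_{x_b=x'_b+x''_b}\Big\{\Tr\Big(\sum_bx_b'^*x'_b\Big)^{1/2}+\Tr\Big(\sum_bx''_bx_b''^*\Big)^{1/2}\Big\}\le\sqrt3\ \E\Big\|\sum_b\epsilon_bx_b\Big\|_1 .$$
By duality, if $\sum_bm_b^*m_b\le\I_n$ and $\sum_bm_bm_b^*\le\I_n$, then
$$\Big|\sum_b\Tr(m_bx_b)\Big|\le\sqrt3\ \E\Big\|\sum_b\epsilon_bx_b\Big\|_1 .$$
\end{proposition}

\end{document}
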